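# Deciding Uniform Boundedness of Connected Binary Datalog Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that uniform boundedness is decidable for datalog programs with at most binary recursive predicates, provided that the head variables of each rule are connected in its body. There may be any number of rules, and they need not be linear or guarded. It follows that uniform boundedness is decidable for *all* binary single-rule programs (sirups). This settles the arity-two case of a problem of Kanellakis, where decidability had been known since 1988 for linear rules. It also follows that FO-rewritability of connected binary rule ontologies is decidable. In contrast, we prove that program boundedness of binary sirups with initialisation rules is undecidable, even if the recursive rule is fixed.

## 1 Introduction

Since the mid 1980s, database theory has been trying to determine when recursion can be eliminated from a datalog program automatically. A program is bounded if it reaches its fixpoint in a number of rounds that does not depend on the data. In *program boundedness*, the data contains only extensional facts. In *uniform boundedness*, it may also contain facts about the recursive predicates. By the end of the 1990s, it was known that

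- both problems are decidable for monadic programs [6], whereas program boundedness is undecidable for binary programs, even linear ones [13, 18];
- uniform boundedness is undecidable for ternary programs [13], even those with one recursive rule, and for single-rule programs of unrestricted arity [16];
- boundedness of a single *linear* binary rule is NP-complete [18].

The status of boundedness for programs with one recursive rule, or *sirups* [7], is part of Kanellakis's Open Problem 4.2.10 [14]. Kikot, Kurucz, Podolskii and Zakharyaschev [15] returned to this problem and studied the complexity of its monadic case. For non-linear sirups of arity two, even decidability has, to our knowledge, remained open.

Arity two is also the arity of graph databases and description logics. When rules serve as an ontology, the data may use every predicate. Uniform boundedness then says precisely that all ontology-mediated conjunctive queries are first-order (FO) rewritable. The binary case of the problem has been used as a yardstick of difficulty in ontology research [9].

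In this paper, we prove that uniform boundedness is decidable for every binary program whose rules are *linked*, meaning that the head variables lie in one connected component of the body. This class contains all connected binary programs and all monadic programs. It excludes only rules whose head is a Cartesian product of two independent unary conditions.

**Example 1.** Consider the rules

$$P(x,y)\leftarrow R(x,z),\ R(z,y),\ P(x,u),\ P(v,y) \tag{1}$$

$$P(x,y)\leftarrow R(z,x),\ R(z,y),\ S(x',x),\ S(y',y),\ P(x',y') \tag{2}$$

$$P(x,y)\leftarrow P(x,u),\ P(v,y) \tag{3}$$

The first two are linked and the third is not. Rules (1) and (3) are uniformly bounded because they never enlarge either projection of $P$.

Rule (2) is unbounded. Take disjoint $S$-paths $u_0,\dots,u_n$ and $v_0,\dots,v_n$, a 'hub' $c$ with $R$-edges to all of their nodes, and the fact $P(u_0,v_0)$. The rule derives the matching $P(u_i,v_i)$, one pair per round. The data has bounded treewidth, but the derived relation carries an unbounded amount of information past the single node $c$. So binary recursion cannot be simulated by tree automata in the way monadic recursion can.

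In Sec. 3, we overcome this obstacle. We define an infinite sequence of decidable tests, all of which are passed by every uniformly bounded program. We then show that a program passing all of them is uniformly bounded. Thus unboundedness, like boundedness, is recursively enumerable.

In Sec. 4, we answer both forms of Kanellakis's question at arity two. Uniform boundedness of a single binary rule is decidable, whether or not the rule is linked. Program boundedness of binary sirups with initialisation rules is undecidable.

## 2 Preliminaries

Rules contain no constants, function symbols, equality or inequality. All predicates have positive arity, and every head variable occurs in the body. Predicates that occur in heads are *IDB*, and the others are *EDB*. A program is *binary* if its IDB predicates are unary or binary; its EDB predicates may have any arity. The *ends* of an atom $P(u,v)$ are $u$ and $v$.

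A *data instance* $\mathcal D$ is a finite set of ground atoms, possibly with IDB predicates. We set $\Pi^0(\mathcal D)=\mathcal D$. The *stage* $\Pi^{n+1}(\mathcal D)$ is obtained from $\Pi^n(\mathcal D)$ by adding the heads of all ground instances of rules whose bodies lie in $\Pi^n(\mathcal D)$. The union of the stages is $\Pi(\mathcal D)$. A set $X$ is *closed* if $\Pi(X)=X$. For any map $h$ on constants, we have $h(\Pi(\mathcal D))\subseteq\Pi(h(\mathcal D))$.

A program $\Pi$ is *uniformly bounded* if there is $n$ such that $\Pi^n(\mathcal D)=\Pi(\mathcal D)$ for all $\mathcal D$. It is *program bounded* if this holds for all $\mathcal D$ without IDB atoms. For a given $n$, either condition amounts to containment of unions of conjunctive queries (UCQs). Hence both properties are recursively enumerable.

The *Gaifman graph* of a set of atoms joins any two terms that occur in a common atom. A program is *linked* if, in each rule, the head variables lie in one component of the Gaifman graph of the body. A linked program is *local* if every variable of a body occurs in an EDB atom and every component of a body is already connected by its EDB atoms. The following normal form is proved in Appendix A.

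**Proposition 1.** *Given a linked binary program $\Pi$, one can effectively either establish that $\Pi$ is not uniformly bounded, or construct a local binary program that is uniformly bounded iff $\Pi$ is.*

Given $\Pi$, let $b\ge2$ bound both the number of variables and the number of atoms in each rule body.

A *derivation* is a finite rooted tree whose nodes, called *segments*, are labelled by ground instances of rules. The heads of the children of a segment are distinct atoms of its body. The remaining atoms of the body are its *leaf atoms*. We require that no head is repeated along a branch. The head of the root is the *goal*. By deriving each atom at its earliest stage, we obtain:

**(der)** every atom in $\Pi(\mathcal D)\setminus\mathcal D$ is the goal of a derivation whose leaf atoms are in $\mathcal D$ and whose heads are in $\Pi(\mathcal D)\setminus\mathcal D$.

Boundedness is traditionally analysed through expansions [17]. Borrowing the name used for them in [15], we call a derivation a *cactus* if

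**(con)** the segments containing any given constant form a subtree, and

**(sep)** a non-root segment shares with its parent only the constants of its own head.

Every derivation can be *unravelled* into a cactus by going from the root downwards and giving fresh names to the constants of each segment that are not in its head. The map restoring the old names sends each segment of the cactus to the corresponding original segment.

Let $\mathcal C$ be a cactus. For a set $L$ of its segments, $\mathcal D(L)$ is the set of their leaf atoms. Note that all EDB atoms are leaf atoms. A constant is *active* if it occurs in the head of some segment. By **(con)** and **(sep)**, every constant that occurs in two segments is active. The graph $G(\mathcal C)$ joins any two constants that occur in a common segment.

Each non-root segment $\mathfrak s$ determines a *cut* $(A,S,B)$. Here, $S$ comprises the one or two constants in the head of $\mathfrak s$, the set $A$ comprises the constants occurring only in the subtree rooted at $\mathfrak s$, and $B$ is the rest. An atom *crosses* the cut if it has a constant in $A$ and a constant in $B$. No segment meets both $A$ and $B$, so every path from $A$ to $B$ in $G(\mathcal C)$ meets $S$.

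## 3 Deciding uniform boundedness of binary programs

Our main result is as follows.

**Theorem 2.** *Uniform boundedness of linked binary datalog programs is decidable.*

### 3.1 Related results

The automata-theoretic method for monadic programs [6] has been extended to monadic fixed points over structures of bounded treewidth [4] and to guarded recursion [3, 4]. In these settings, a derived fact concerns one element, or elements that already occur together in an atom of the data. It therefore cannot cross a cut of a tree decomposition. The decidability results for unguarded binary recursion that we know of rely on a special shape of the rules, such as a single linear rule [18] or chain rules [12].

Like [3, 4], we use the theory of regular cost functions. We need only the following instance of the decidability of boundedness for cost monadic logic over finite trees.

**Fact (Colcombet and Löding [5]).** *Given monadic second-order (MSO) formulas $\psi$ and $\varphi(L)$ over a finite ranked alphabet, it is decidable whether there is $m$ such that every finite tree satisfying $\psi$ has a set $L$ of at most $m$ nodes satisfying $\varphi(L)$.*

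Our notion of rank and its coding in trees are those familiar from clique-width [8]. The new ingredients are the criterion of Lemma 4 and the towers used to prove it.

### 3.2 Proof idea

MSO can quantify over those binary relations on a cactus that carry only boundedly much information across each cut. We say that such relations have bounded rank. If the closures of all parts of all cactuses had bounded rank, the Fact would decide uniform boundedness. Our task is to obtain such a bound from the assumption that the program passes all the tests.

Fix a cut of a cactus and an atom derived across it. Derive this atom again, treating the non-crossing facts as input, and unravel the derivation into a second cactus. This is legitimate because uniform boundedness allows IDB atoms in the input. In Example 1, unravelling destroys the hub $c$, since each segment receives its own copy of it. If closures in the second cactus have bounded rank, then a test shows that boundedly many input facts suffice to derive our atom. This bounds the rank at the original cut.

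The second cactus may have hubs of its own, so we repeat the construction and obtain a *tower* of cactuses. Each level inherits from the level below certain *tame* facts, which cannot cause large rank. Only the remaining facts have to be derived again. Using the restriction to arity two, we show that towers have bounded height. The rank bounds then propagate from the top level down.

### 3.3 The criterion

Until the end of Sec. 3.6, $\Pi$ is a fixed local binary program.

Let $X$ be a set of atoms over the constants of a cactus $\mathcal C$, and let $(A,S,B)$ be a cut. Constants $u,u'\in A$ are *equivalent* if, for all $v\notin A$ and all binary IDB predicates $P$,

$$P(u,v)\in X\iff P(u',v)\in X\qquad\text{and}\qquad P(v,u)\in X\iff P(v,u')\in X.$$

We say that $X$ has *rank at most $r$* if there are at most $r$ equivalence classes at every cut.

A set $L$ of segments *$r$-forces the goal* of $\mathcal C$ if the goal belongs to every closed set $X\supseteq\mathcal D(L)$ of rank at most $r$. For each $r\ge1$, we have the following test:

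**(test$_r$)** there is $m$ such that, in every cactus, some set of at most $m$ segments $r$-forces the goal.

**Proposition 3.** *Given $\Pi$ and $r$, it is decidable whether* **(test$_r$)** *holds.*

The proof expresses $r$-forcing in MSO and applies the Fact; see Appendix B.

**Lemma 4.** *A local binary program is uniformly bounded iff it satisfies* **(test$_r$)** *for every $r$.*

Theorem 2 follows from these two statements. After applying Proposition 1, we search in parallel for an $n$ that bounds the program and for an $r$ such that **(test$_r$)** fails. Exactly one of the searches succeeds.

The implication $(\Rightarrow)$ of Lemma 4 is easy. If $n$ is a uniform bound, then the goal of any cactus can be derived from at most $b^n$ of its leaf atoms. Choose a segment for each of these atoms. The resulting set $r$-forces the goal for every $r$. Secs. 3.4–3.6 prove $(\Leftarrow)$.

### 3.4 Hubs in cactuses

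We first show that, apart from boundedly many exceptions, a short path to a constant near a cut has to pass through an active constant that is nearer still.

**Lemma 5.** *There is $\kappa$, depending only on $\Pi$, with the following property. Let $(A,S,B)$ be a cut of a cactus $\mathcal C$, and let $\rho$ be the distance from $S$ in $G(\mathcal C)$. For a constant $z$, let $K(z)$ be the set of constants $u$ such that $\rho(u)\le2b$ and some path of length at most $b$ from $z$ to $u$ in $G(\mathcal C)$ contains no active $w$ with $\rho(w)<\rho(u)$. Then $|K(z)|\le\kappa$.*

*Proof.* Let $q$ be the number of binary IDB predicates, and let $c=b(b+1)^{2q}$. We begin with an observation.

$(*)$ For distinct constants $w$ and $w'$, there are at most $c$ pairwise disjoint connected sets in $G(\mathcal C)$ each of which contains a neighbour of $w$ and a neighbour of $w'$.

Let $T$ and $T'$ be the subtrees of segments containing $w$ and $w'$, respectively. By **(sep)**, every segment of $T\cap T'$ other than its topmost one has a head $P(w,w')$ or $P(w',w)$. Heads are not repeated along a branch, so $T\cap T'$ has height at most $2q$, and hence at most $(b+1)^{2q}$ segments.

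Let $U=T\cap T'$ if this set is non-empty. Otherwise, let $U$ consist of the segment of $T$ nearest to $T'$. In both cases, every subtree that meets $T$ and $T'$ also meets $U$. If $I$ is a connected set as in $(*)$, then the segments containing members of $I$ form such a subtree. So $I$ contains one of the at most $c$ constants occurring in $U$, which proves $(*)$.

Now, for each $u\in K(z)$, fix a path $\gamma_u$ from $z$ to $u$ as in the statement and a shortest path $\delta_u$ from $u$ to $S$. Let $V_u$ consist of $S$ and the vertices of both paths. Then $|V_u|\le3b+3$.

Suppose $K(z)$ is large. By the sunflower lemma [10], there is a large subset of $K(z)$ on which all the intersections $V_u\cap V_{u'}$, for $u\ne u'$, equal the same set $V$. Note that $z\in V$ and $S\subseteq V$. Discard those $u$ that belong to $V$. For each remaining $u$, consider the last vertex of $\gamma_u$ in $V$ and the first vertex of $\delta_u$ in $V$. If $|K(z)|$ exceeds a suitable bound $\kappa$, then more than $c$ of the $u$ give the same pair $(w,w')$.

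For these $u$, let $I_u$ comprise the vertices after $w$ on $\gamma_u$ and those before $w'$ on $\delta_u$. The sets $I_u$ are connected and avoid $V$, so they are pairwise disjoint. Each contains a neighbour of $w$ and a neighbour of $w'$. By $(*)$, we have $w=w'$.

Thus $w$ has more than $b$ neighbours. It therefore occurs in two segments and is active. As $w$ comes after $u$ on the shortest path $\delta_u$, we have $\rho(w)<\rho(u)$. But $w$ lies on $\gamma_u$, contrary to the choice of $\gamma_u$. ∎

### 3.5 Towers

A *walk* in a set of atoms is a sequence of constants $w_0,\dots,w_\ell$, with *length* $\ell\ge1$, in which any two consecutive members occur in a common **EDB** atom of the set.

We define towers by induction on their height. Level $k$ of a tower has a cactus $\mathcal C_k$, a set $L_k$ of its segments, a notion of tame atom, and a closed set $X_k$ of atoms over the constants of $\mathcal C_k$.

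A tower of height $0$ consists of any $\mathcal C_0$ and $L_0$. No atom at level $0$ is tame, and $X_0=\Pi(\mathcal D(L_0))$.

Suppose a tower of height $k-1$ is given. Choose a cut $(A_{k-1},S_{k-1},B_{k-1})$ of $\mathcal C_{k-1}$. Call an atom of $X_{k-1}$ *basic* if it is tame or does not cross this cut. A tower of height $k$ is obtained by adding the cut, a cactus $\mathcal C_k$, an arbitrary set $L_k$ of its segments, and a map $h_k$ from the constants of $\mathcal C_k$ to those of $\mathcal C_{k-1}$ such that

**(leaf)** $h_k$ sends every leaf atom of $\mathcal C_k$ to a basic atom of $X_{k-1}$;

**(head)** $h_k$ sends every head of $\mathcal C_k$ to a non-basic atom of $X_{k-1}$.

For a constant $u$ of $\mathcal C_k$ and $j\le k$, we write $u^j$ for its image in $\mathcal C_j$ under $h_{j+1}\circ\dots\circ h_k$. We use the same notation for atoms. For $j<k$, let $\rho_j(u)$ be the distance from $u^j$ to $S_j$ in $G(\mathcal C_j)$. A constant $w$ of $\mathcal C_k$ is a *$j$-blocker for $u$* if

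$$w^j\text{ is active in }\mathcal C_j\qquad\text{and}\qquad\rho_j(w)<\rho_j(u).$$

A binary IDB atom $\alpha$ over the constants of $\mathcal C_k$ is *$j$-tame* if it has an end $u$ such that

**(tame)** $\rho_j(u)\le2b$, and some walk in $\mathcal D(L_k)$ of length at most $b$ from $u$ to the other end of $\alpha$ contains no $j$-blocker for $u$.

The atom is *tame* if it is $j$-tame for some $j<k$. Finally, we set

$$Y_k=\{\alpha\mid\alpha\text{ is tame and }h_k(\alpha)\in X_{k-1}\},\qquad X_k=\Pi\big(\mathcal D(L_k)\cup Y_k\big).$$

The EDB atoms of $X_k$ are those of $\mathcal D(L_k)$, and they cross no cut. Every constant of $Y_k$ occurs in $\mathcal D(L_k)$. By **(leaf)**, $h_k$ sends walks in $\mathcal C_k$ to walks in $\mathcal D(L_{k-1})$. The values $\rho_j$ and the notion of $j$-blocker depend only on images at level $j$. Consequently,

$$\text{if }\alpha\text{ is }j\text{-tame at level }k\text{ and }j<k-1,\text{ then }h_k(\alpha)\text{ is }j\text{-tame.}\tag{4}$$

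**Claim 4.1.** *In any tower of height $k\ge1$,*

1. *$h_k$ sends all atoms of $\mathcal D(L_k)\cup Y_k$ to basic atoms of $X_{k-1}$;*
2. *if $\alpha$ is $j$-tame at level $k$, then $\alpha\in X_k$ iff $\alpha^j\in X_j$.*

*Proof.* (1) For $\mathcal D(L_k)$, this follows from **(leaf)**. Let $\alpha\in Y_k$ be $j$-tame, as witnessed by an end $u$ and a walk $\gamma$. If $j<k-1$, then $h_k(\alpha)$ is tame by (4). Suppose $j=k-1$ and $h_k(\alpha)$ crosses the cut. Then $\rho_j(u)>0$, and $\gamma$ contains some $w$ with $w^j\in S_j$. The constants in $S_j$ are active, so $w$ is a $j$-blocker for $u$, which is impossible.

(2) As $X_{k-1}$ is closed, (1) gives $h_k(X_k)\subseteq X_{k-1}$. Together with the definition of $Y_k$, this shows that a tame $\alpha$ is in $X_k$ iff $h_k(\alpha)\in X_{k-1}$. By (4), we can repeat this step until level $j$ is reached. ∎

**Claim 4.2.** *The height of every tower is at most some number $N$ depending only on $\Pi$.*

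*Proof.* Let $k\ge1$, and let $u$ be a constant in the head $\beta$ of a segment $\mathfrak s$ of $\mathcal C_k$. By **(head)**, the atom $h_k(\beta)$ crosses the cut at level $k-1$ and is not tame. In particular, $\beta$ is binary. As $\Pi$ is local, the body of $\mathfrak s$ contains a walk $\gamma$ of length at most $b$ from $u$ to the other end of $\beta$. Its image $h_k(\gamma)$ is a walk in $\mathcal D(L_{k-1})$ that meets $S_{k-1}$. Hence $\rho_{k-1}(u)\le b$.

Call a constant of a cactus *anchored* if it is active or is joined to an active constant by a walk. We have just seen that $h_k$ sends active constants to anchored ones. It therefore sends anchored constants to anchored ones.

If $v$ is anchored but not active, then a shortest walk from $v$ to an active constant stays inside the only segment containing $v$. So this walk has length at most $b$, and $\rho_{k-1}(v)\le2b$. Applying these observations at each level, we obtain

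$$\rho_j(u)\le2b\quad\text{for all active }u\text{ in }\mathcal C_k\text{ and all }j<k.\tag{5}$$

Return to $u$, $\beta$ and $\gamma$. For $j<k-1$, the atom $h_k(\beta)$ is not $j$-tame, and so (5) implies that $\gamma$ contains a $j$-blocker for $u$. The same holds for $j=k-1$, because $h_k(\gamma)$ meets $S_{k-1}$ while $h_k(u)\notin S_{k-1}$. Thus,

$$\text{for every }j<k,\text{ one of the at most }b\text{ constants of }\mathfrak s\text{ is a }j\text{-blocker for }u.\tag{6}$$

Set $N_0=0$ and $N_{s+1}=b(N_s+1)$. We prove by induction on $s$ that, for every level $k$ and every active $u$ in $\mathcal C_k$,

$$|\{j<k\mid\rho_j(u)\le s\}|\le N_s.$$

This is trivial for $k=0$. For $s=0$, it follows from (6), because no constant has $\rho_j<0$.

For the step, use (6) to divide the levels $j$ with $\rho_j(u)\le s+1$ into at most $b$ groups, each having a common blocker. Let $J$ be a non-empty group, $w$ its blocker, and $i=\max J$. Then $w^i$ is active in $\mathcal C_i$, and $\rho_j(w^i)=\rho_j(w)\le s$ for all $j\in J\setminus\{i\}$. The induction hypothesis at level $i$ gives $|J|\le N_s+1$, as required.

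Every cactus has an active constant. So (5) yields $k\le N_{2b}$, and we take $N=N_{2b}$. ∎

The next claim says that tame atoms carry only boundedly much information across a cut.

**Claim 4.3.** *Consider a tower of height $k$ and any cut $(A,S,B)$ of $\mathcal C_k$. The constants of $\mathcal C_k$ can be coloured so that, for atoms $P(u,v)$ crossing the cut, being a basic atom of $X_k$ depends only on $P$ and the colours of $u$ and $v$. The number of colours is bounded in terms of $\Pi$ alone.*

*Proof.* For $j<k$, let $Z_j=\bigcup_{z\in S}K(z^j)$, where $K$ is given by Lemma 5 for $\mathcal C_j$ and its chosen cut. Then $|Z_j|\le2\kappa$. The colour of $v$ records the following, for each $j<k$:

- (a) the number $\min(\rho_j(v),2b+1)$;
- (b) the constant $v^j$, if it belongs to $Z_j$;
- (c) all pairs $(P,a)$ with $a\in Z_j$ and $P(v^j,a)\in X_j$, and all such pairs with $P(a,v^j)\in X_j$, where $P$ is a binary IDB predicate;
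- (d) all triples $(z,\ell,s)$, with $z\in S$, $\ell\le b$ and $s\le2b$, such that some walk in $\mathcal D(L_k)$ of length $\ell$ from $v$ to $z$ contains no $w$ with $w^j$ active and $\rho_j(w)<s$.

As $k\le N$, the number of colours is bounded.

Let $\alpha$ cross the cut, and let $u$ and $v$ be its ends, in either order. Every walk between them meets $S$. Therefore **(tame)** holds for $j$ and $u$ iff $\rho_j(u)\le2b$ and there are $z\in S$ and $\ell+\ell'\le b$ such that $(z,\ell,\rho_j(u))$ is recorded for $u$ and $(z,\ell',\rho_j(u))$ is recorded for $v$. So the colours determine whether $\alpha$ is tame, and for which $j$ and which end.

Suppose **(tame)** holds for $j$ and $u$. The image at level $j$ of the walk between $u$ and $z$ shows that $u^j\in K(z^j)\subseteq Z_j$. By Claim 4.1, $\alpha\in X_k$ iff $\alpha^j\in X_j$. The latter can be read off from item (b) for $u$ and item (c) for $v$. Since a crossing atom is basic iff it is tame and belongs to $X_k$, the claim follows. ∎

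**Claim 4.4.** *For every $n$, there is $R(n)$, depending only on $n$ and $\Pi$, such that the following holds in any tower of height $k$ and for any cut $(A,S,B)$ of $\mathcal C_k$. Suppose every IDB atom of $X_k$ belongs to $\Pi(F)$, for some set $F$ of basic atoms with at most $n$ constants. Then $X_k$ has at most $R(n)$ equivalence classes at this cut.*

*Proof.* Take the colouring from Claim 4.3. A *pattern at* $u\in A$ consists of a set $U\subseteq A$ with $u\in U$ and $|U|\le n$, together with a set of basic atoms over $U\cup S$. We consider patterns up to isomorphisms that preserve the colours and the distinguished element, and fix $S$ pointwise. The *profile* of $u$ is the set of isomorphism types of patterns at $u$. The number of possible profiles is bounded by some $R(n)$.

Suppose $u$ and $u'$ have the same profile, $v\notin A$, and $P(u,v)\in X_k$. Take $F$ as in the assumption, with $P(u,v)\in\Pi(F)$. The constants of $F$ in $A$ and the atoms of $F$ over $A\cup S$ form a pattern at $u$. Let $\sigma$ map it isomorphically onto a pattern at $u'$, and extend $\sigma$ by the identity outside $A$.

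Then $\sigma(F)$ consists of basic atoms. For atoms over $A\cup S$, this holds by the choice of $\sigma$. Atoms over $B\cup S$ are fixed. The other atoms of $F$ are binary IDB atoms crossing the cut, and Claim 4.3 applies to them.

Hence $P(u',v)\in\Pi(\sigma(F))\subseteq X_k$. Atoms $P(v,u)$ are treated in the same way, and the roles of $u$ and $u'$ can be swapped. So $u$ and $u'$ are equivalent. ∎

### 3.6 Completing the proof of Lemma 4

Suppose **(test$_r$)** holds for all $r$. We show by downward induction on $k$ that there is $r_k$ such that

**(rank$_k$)** in every tower of height $k$, the set $X_k$ has rank at most $r_k$.

By Claim 4.2, this is vacuous for $k=N+1$. Assume **(rank$_{k+1}$)**, and let $m\ge1$ be given by **(test$_r$)** for $r=r_{k+1}$.

Take a tower of height $k$ and any cut of $\mathcal C_k$. Let $\mathcal B$ be the set of basic atoms of $X_k$. The atoms of $\mathcal D(L_k)$ do not cross the cut, and those of $Y_k$ are tame. Hence $X_k=\Pi(\mathcal B)$.

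Let $\alpha\in X_k\setminus\mathcal B$. By **(der)**, $\alpha$ is the goal of a derivation whose leaf atoms are basic and whose heads are non-basic atoms of $X_k$. Unravel it into a cactus $\mathcal C_{k+1}$, and let $h_{k+1}$ restore the old names. Then **(leaf)** and **(head)** hold. Let $L_{k+1}$ be a set of at most $m$ segments that $r_{k+1}$-forces the goal of $\mathcal C_{k+1}$. We have constructed a tower of height $k+1$.

The set $X_{k+1}$ is closed, contains $\mathcal D(L_{k+1})$, and has rank at most $r_{k+1}$. So it contains the goal of $\mathcal C_{k+1}$. Applying $h_{k+1}$, we obtain

$$\alpha\in\Pi(F),\qquad\text{where }F=h_{k+1}\big(\mathcal D(L_{k+1})\cup Y_{k+1}\big).$$

The set $F$ has at most $mb$ constants, and $F\subseteq\mathcal B$ by Claim 4.1. For a basic IDB atom $\alpha$, we can take $F=\{\alpha\}$. The cut was arbitrary, so Claim 4.4 gives **(rank$_k$)** with $r_k=R(mb)$.

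Finally, **(rank$_0$)** says that $\Pi(\mathcal D(L))$ has rank at most $r_0$, for every set $L$ of segments of any cactus. Let $m$ be given by **(test$_r$)** for $r=r_0$. Then the goal of every cactus belongs to $\Pi(\mathcal D(L))$, for some $L$ with $|L|\le m$.

Given any $\mathcal D$ and $\alpha\in\Pi(\mathcal D)\setminus\mathcal D$, unravel a derivation of $\alpha$ from $\mathcal D$. It follows that $\alpha\in\Pi(F)$, for some $F\subseteq\mathcal D$ with at most $mb$ constants. So $\alpha\in\Pi^n(\mathcal D)$, where $n$ is the number of IDB atoms over $mb$ constants. Thus $\Pi$ is uniformly bounded. This proves Lemma 4 and Theorem 2. ∎

### 3.7 Ontology-mediated queries

Regard $\Pi$ as an ontology. Call it *FO-rewritable* if, for every conjunctive query $\boldsymbol q$, some FO-formula computes over each data instance $\mathcal D$ the answers to $\boldsymbol q$ in $\Pi(\mathcal D)$.

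**Corollary 6.** *FO-rewritability of linked binary ontologies is decidable. In particular, it is decidable for finite sets of rules with connected bodies over concept and role names.*

*Proof.* If $\Pi$ is uniformly bounded, then unfolding the rules gives a UCQ-rewriting of any $\boldsymbol q$.

Conversely, suppose $\Pi$ is FO-rewritable. Ajtai and Gurevich [2] proved that every datalog query that is FO-definable over finite structures is equivalent to a UCQ. So the atomic query for each IDB predicate has a UCQ-rewriting. Each disjunct, viewed as a data instance, yields its answer at some finite stage. The largest of these finitely many stages is a uniform bound. Now apply Theorem 2. ∎

## 4 Binary sirups

A *sirup* has one IDB predicate and one recursive rule. Any other rules are *initialisation rules*, whose bodies contain only EDB atoms. A sirup is *pure* if it has no initialisation rules, so that its IDB predicate is initialised by the data. For pure sirups, we do not need to assume that the rule is linked.

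**Theorem 7.** *Uniform boundedness of pure binary sirups is decidable.*

*Proof.* If the rule is linked, Theorem 2 applies. Otherwise, it has the form $P(x,y)\leftarrow\varphi,\psi$, where $\varphi$ and $\psi$ share no variables, $x$ occurs in $\varphi$, and $y$ occurs in $\psi$.

Take a fresh EDB predicate $P_0$ and fresh unary IDB predicates $U$ and $V$. Let $\Pi'$ consist of all rules obtained from $U(x)\leftarrow\varphi$ and $V(y)\leftarrow\psi$ by replacing each atom $P(u,v)$ either by $P_0(u,v)$ or by the pair $U(u),V(v)$.

Run the sirup on $\mathcal D$, and run $\Pi'$ on $\mathcal D$ with $P$ renamed to $P_0$. By induction on $n$, the relations at stage $n$ satisfy

$$P^n=P_0\cup(U^n\times V^n),$$

and $U^{n+1}$ and $V^{n+1}$ are the sets of answers to $\varphi(x)$ and $\psi(y)$ at stage $n$ of the sirup. So if $U$ and $V$ stabilise by stage $n$, then so does $P$. If $P$ stabilises by stage $n$, then $U$ and $V$ do so by stage $n+1$.

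Hence the sirup is uniformly bounded iff the monadic program $\Pi'$ is program bounded. The latter is decidable [6]. ∎

The other form of the problem has the opposite answer. Abiteboul [1] and Marcinkowski [16] proved undecidability for one recursive rule of higher arity. Our reduction uses two devices known from [11, 13, 18]: a pair of pointers checks a computation, and any error 'floods' the IDB relation. To manage with one binary rule, we store the permitted pointer moves in $P$ itself.

**Theorem 8.** *Program boundedness of binary sirups is undecidable, even for one fixed recursive rule and at most binary EDB predicates.*

*Proof.* Let $\boldsymbol M$ be a deterministic Turing machine started on an empty one-way infinite tape. We assume that it never leaves the tape and that it repeats a halting configuration forever.

Let $\Sigma$ comprise the tape symbols, the state–symbol pairs, a separator $\#$, and an extra blank $\diamond$. Let $c_t$ describe the first $t+2$ cells after $t$ steps. The last of these cells is still unvisited, and we write it as $\diamond$. Put

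$$\omega=\#c_0\#c_1\#c_2\cdots,\qquad w_0=\#c_0\#,\qquad\Gamma=(\Sigma\setminus\{\diamond\})\cup\{\diamond\#\}.$$

No word in $\Gamma$ is a prefix of another. Define $f\colon\Sigma^3\to\Gamma$ as follows. If the middle letter is $\#$, the value is $\diamond\#$. Otherwise, it is the next content of the middle cell, with $\diamond$ read as a blank. Triples that do not occur in configurations get arbitrary values. Then

$$\omega=w_0\,f(\omega_1\omega_2\omega_3)\,f(\omega_2\omega_3\omega_4)\cdots.$$

Set $p(0)=4$ and $p(i+1)=p(i)+|f(\omega_{i+1}\omega_{i+2}\omega_{i+3})|$, so that $i+4\le p(i)\le2i+4$. A pair $(t,w)\in\Sigma^3\times\Sigma^2$ is *bad* if $t$ contains a halting state or $f(t)$ is not a prefix of $w$.

We use unary EDB predicates $V$, $M$, $J$ and $Q_a$, for $a\in\Sigma$, and a binary EDB predicate $R$. In the following abbreviations, $w$ is a non-empty word and the auxiliary variables are fresh at each use:

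$$\begin{aligned}
\mathsf{node}(u)&:=V(u),\ R(u,j),\ M(j),\ J(j),\\
\mathsf{tail}_a(m,v)&:=M(m),\ Q_a(m),\ R(m,v),\ \mathsf{node}(v),\\
\mathsf{tail}_{aw}(m,v)&:=\mathsf{tail}_a(m,u),\ R(u,m'),\ \mathsf{tail}_w(m',v),\\
\mathsf{path}_w(u,v)&:=\mathsf{node}(u),\ R(u,m),\ \mathsf{tail}_w(m,v).
\end{aligned}$$

The recursive rule does not depend on $\boldsymbol M$:

$$\begin{aligned}
P(x,y)\leftarrow{}&\mathsf{node}(x),\ \mathsf{node}(y),\ \mathsf{node}(x'),\ \mathsf{node}(y'),\ R(x',m),\ R(y',n),\\
&M(m),\ M(n),\ P(m,x),\ P(y,n),\ P(m,n),\ P(x',y').
\end{aligned}\tag{7}$$

There are four groups of initialisation rules.

**(start)** $P(x,y)\leftarrow\mathsf{path}_{w_0}(x,y)$.

**(step)** For all $a,a'\in\Sigma$ and $w\in\Gamma$:

$$\begin{aligned}
P(m,x)&\leftarrow\mathsf{tail}_a(m,x),\\
P(y,n)&\leftarrow\mathsf{tail}_w(n,y),\\
P(m,n)&\leftarrow M(m),\ Q_a(m),\ M(n),\ Q_{a'}(n).
\end{aligned}$$

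**(jump)** For all bad pairs $(t,w)$:

$$\begin{aligned}
P(m,x)&\leftarrow M(m),\ J(m),\ V(x),\\
P(y,n)&\leftarrow V(y),\ M(n),\ J(n),\\
P(m,n)&\leftarrow M(m),\ J(m),\ R(u,m),\ \mathsf{path}_t(u,u'),\ M(n),\ J(n),\ R(v,n),\ \mathsf{path}_w(v,v').
\end{aligned}$$

**(clash)** For all $a\in\Sigma$:

$$P(x,y)\leftarrow V(x),V(y),V(z),M(z),\qquad P(x,y)\leftarrow V(x),V(y),J(z),Q_a(z).$$

Consider a data instance without IDB atoms. If $V$ is empty or a **(clash)** rule applies, the fixpoint is reached at stage 1. So assume that $V$ is disjoint from $M$, and $J$ is disjoint from every $Q_a$.

In an application of (7), the atoms $P(m,x)$, $P(y,n)$ and $P(m,n)$ lie in $M\times V$, $V\times M$ and $M\times M$. They therefore come, respectively, from the first, second and third rules of **(step)** or **(jump)**. Since $J$ is disjoint from the $Q_a$, all three come from the same group. We call the application a *step* or a *jump* accordingly. By inspecting the rules, we see that

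- a step leads from $P(x',y')$ to $P(x,y)$ iff $\mathsf{path}_a(x',x)$ and $\mathsf{path}_w(y',y)$ hold, for some $a\in\Sigma$ and $w\in\Gamma$;
- a jump from $P(x',y')$ is possible whenever paths labelled by $t$ and $w$ start at $x'$ and $y'$, for a bad pair $(t,w)$;
- at any stage produced with a jump, $P$ contains all pairs satisfying $\mathsf{node}$, and so the fixpoint has been reached.

We show that the sirup is program bounded iff $\boldsymbol M$ halts.

$(\Rightarrow)$ Suppose $\boldsymbol M$ does not halt. Take $\mathsf{path}_{\omega_1\dots\omega_\ell}$ as a data instance, with $V$-elements $v_0,\dots,v_\ell$. Rule **(start)** gives only $P(v_0,v_4)$. No jump is possible from $P(v_i,v_{p(i)})$, because each $J$-element has a unique $R$-predecessor and the pair of words read at $v_i$ and $v_{p(i)}$ is not bad. The only possible step leads to $P(v_{i+1},v_{p(i+1)})$. So $P(v_i,v_{p(i)})$ first appears at stage $i+1$ whenever $p(i)\le\ell$. As $\ell$ is arbitrary, the sirup is unbounded.

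$(\Leftarrow)$ Suppose $\omega_H$ contains a halting state. Assume that, over some data instance, a new atom appears at stage $2H+2$. Then no jump is possible in producing the stages up to $2H+1$.

Tracing the premises $P(x',y')$ back from the new atom, we find a **(start)** atom $P(x_0,y_0)$ followed by $2H$ consecutive steps. Join the $w_0$-path from $x_0$ to $y_0$ with the paths traversed by the second argument. This gives elements $v_0,\dots,v_\ell$ and a word $\xi$ beginning with $w_0$, such that $\ell\ge2H+4$ and $\mathsf{path}_{\xi_i}(v_{i-1},v_i)$ holds for $1\le i\le\ell$.

We prove by induction on $i<H$ that $\xi$ and $\omega$ agree on their first $p(i)$ letters, and that $P(v_i,v_{p(i)})$ is present at stage $i+1$. For $i=0$, this holds by **(start)**. Given the statement for $i$, put

$$t=\xi_{i+1}\xi_{i+2}\xi_{i+3}=\omega_{i+1}\omega_{i+2}\omega_{i+3},\qquad w=\xi_{p(i)+1}\xi_{p(i)+2}.$$

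The pair $(t,w)$ is not bad, for otherwise a jump would be possible at stage $i+2\le2H+1$. So $f(t)$ is a prefix of $w$. The agreement thus extends to $p(i+1)$ letters, and a step gives $P(v_{i+1},v_{p(i+1)})$.

However, for $i=H-1$, the word $t$ contains $\omega_H$, and so the pair is bad. This contradiction shows that the fixpoint is always reached by stage $2H+1$. ∎

## 5 Conclusions

We have shown that uniform boundedness is decidable for linked binary programs and for all pure binary sirups, whereas program boundedness of binary sirups is undecidable. The positive results come from a reduction of unrestricted binary recursion to relations of bounded rank. The reduction relies on two features: derived facts can be fed back as input, and two constants cannot persist together along a long branch of a cactus.

Several questions are not answered here. We have given no complexity bound for Theorem 2, and we do not know whether the problem is elementary. Our method does not cover programs with several rules, some of which are not linked. Finally, Theorem 8 uses many initialisation rules, and we do not know whether one would suffice.

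## A Proof of Proposition 1

Let $\boldsymbol d=(d_P)$ be a vector of positive integers indexed by the binary IDB predicates. In a rule body, join any two variables of an EDB atom by an edge of weight 1, and the ends of each binary IDB atom $Q(u,v)$ by an edge of weight $d_Q$. Let $\Phi(\boldsymbol d)_P$ be the maximum of 1 and the weighted distances from $x$ to $y$ in the rules with head $P(x,y)$. These distances are finite because $\Pi$ is linked.

The map $\Phi$ is monotone. As each body has finitely many simple paths, the inequality $\Phi(\boldsymbol d)\le\boldsymbol d$ is expressible in Presburger arithmetic. So we can decide whether it has a solution, and find one if it does.

*Case 1: there is no solution.* The non-decreasing sequence $\boldsymbol d^0=(1,\dots,1)$, $\boldsymbol d^{n+1}=\Phi(\boldsymbol d^n)$ never stabilises, and so it is unbounded. We claim that, for all $n$ and $P$, there are $\mathcal D$ and $P(u,v)\in\Pi(\mathcal D)$ such that $u$ and $v$ are at distance at least $d^n_P$ in the Gaifman graph of $\mathcal D$.

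If $d^n_P=1$, take $\mathcal D=\{P(u,v)\}$ with $u\ne v$. Otherwise, take the body of a rule attaining the maximum, and treat its variables as distinct constants. Replace each binary IDB atom $Q(u,v)$ with $u\ne v$ by a fresh copy of the instance for $Q$ and $n-1$, glued at $u$ and $v$. Distances between the original constants are then at least the weighted distances, which proves the claim.

On the other hand, since $\Pi$ is linked, the ends of any binary IDB atom in $\Pi^n(\mathcal D)$ are at distance at most $b^n$ in $\mathcal D$. So $\Pi$ is not uniformly bounded.

*Case 2: $\Phi(\boldsymbol d)\le\boldsymbol d$ for some $\boldsymbol d$.* Take a fresh binary EDB predicate $E$, and extend each rule body as follows:

- join any two variables of an EDB atom by $E$;
- join the ends of each binary IDB atom $Q(u,v)$ by an $E$-path of length $d_Q$ through fresh variables;
- add the atoms that make $E$ symmetric and reflexive on all variables of the body.

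The resulting program $\Pi'$ is local. If it is uniformly bounded, then so is $\Pi$, because the two programs have the same stages when $E$ is the full relation.

Conversely, let $n$ be a uniform bound for $\Pi$, and let $\alpha\in\Pi'(\mathcal D)\setminus\mathcal D$. Let $\mathcal D_0\subseteq\mathcal D$ be the set of leaf atoms of a $\Pi'$-derivation of $\alpha$ from $\mathcal D$. In $\mathcal D_0$, the relation $E$ is symmetric and reflexive, and any two constants of an EDB atom are joined by $E$. The ends of each binary IDB atom $Q(u,v)\in\mathcal D_0$ are at $E$-distance at most $d_Q$. Since $\Phi(\boldsymbol d)\le\boldsymbol d$, the last property holds for all binary IDB atoms of $\Pi(\mathcal D_0)$.

It follows that every application of a rule of $\Pi$ over $\Pi(\mathcal D_0)$ extends to an application of the corresponding rule of $\Pi'$, with short paths padded by loops. Therefore

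$$\alpha\in\Pi(\mathcal D_0)=\Pi^n(\mathcal D_0)\subseteq(\Pi')^n(\mathcal D),$$

and $\Pi'$ is uniformly bounded. ∎

## B Proof of Proposition 3

Up to isomorphism, a cactus can be coded by a tree over a finite ranked alphabet. Label each segment by its rule instance, written with names from a fixed pool of size $2b$, so that a non-root segment shares with its parent only the names in its head. A constant is then a name together with a maximal connected set of nodes using that name. Thus MSO can quantify over constants and express equality of constants and membership of an atom in $\mathcal D(L)$. In particular, the codes of cactuses are defined by an MSO sentence $\psi$.

In the definition of $r$-forcing, we may assume that the EDB atoms of $X$ are exactly those of $\mathcal D(L)$. Indeed, deleting the other EDB atoms keeps $X$ closed and does not change its rank. It remains to code the IDB part of $X$.

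Call a constant *new* at the topmost segment containing it. For a non-root segment $\mathfrak s$, let $A_{\mathfrak s}$ be the first component of its cut. This is the set of constants that are new at $\mathfrak s$ or below it. Given $X$ of rank at most $r$, number the equivalence classes of each $A_{\mathfrak s}$ by elements of $\{1,\dots,r\}$. The *items* of a segment $\mathfrak t$ are the constants new at $\mathfrak t$ and the classes of $A_{\mathfrak s}$, for the children $\mathfrak s$ of $\mathfrak t$. We label $\mathfrak t$ with

- the class in $A_{\mathfrak t}$ of each item, unless $\mathfrak t$ is the root;
- the IDB atoms of $X$ all of whose constants are new at $\mathfrak t$;
- the binary IDB predicates that hold in $X$ for each ordered pair of distinct items not coming from the same child.

The first part is well defined because equivalence on $A_{\mathfrak s}$ refines equivalence on $A_{\mathfrak t}$ when $\mathfrak s$ is a child of $\mathfrak t$. The third is well defined by the definition of equivalence. There are finitely many possible labels.

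To find out whether $P(u,v)\in X$, start at the segments where $u$ and $v$ are new. Follow the classes of $u$ and $v$ upwards to the least common ancestor of these segments, and read the answer from its label. This procedure is MSO-definable.

Conversely, any labelling of this form describes a set of rank at most $r$. Indeed, if $u,u'\in A_{\mathfrak s}$ reach the same class at $\mathfrak s$ and $v\notin A_{\mathfrak s}$, then the answers for $u$ and $u'$ are read above $\mathfrak s$ from the same entry.

Closedness of the described set is a universal condition on at most $b$ constants, and so is MSO-definable too. Hence an MSO formula $\varphi(L)$ can say that, for every labelling, if the described set together with the EDB atoms of $\mathcal D(L)$ is closed and contains $\mathcal D(L)$, then it contains the goal. This formula holds iff $L$ $r$-forces the goal. Applying the Fact of Sec. 3.1 to $\psi$ and $\varphi$ decides **(test$_r$)**. ∎
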